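\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\zdz}{\zeta\partial_\zeta}
\newcommand{\dm}{d\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Twisted rotational symmetries and gravitational instantons]{Twisted rotational symmetries, meromorphic connections and gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

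\begin{document}

\begin{abstract}
Iona\c{s} proved that a twisted rotational action on a hyperk\"ahler manifold with $H^1=0$ and integral K\"ahler class produces a hyperholomorphic line bundle, together with a meromorphic connection on the twistor space. We replace the hypothesis on $H^1$ by a necessary and sufficient condition on the periods of the action, and we prove the converse. We then show that on a complete hyperk\"ahler four-manifold with square-integrable curvature the symmetry need not be assumed. It exists exactly when the two transversal K\"ahler forms are exact, and poles of order two always suffice. On $\mathrm{ALG}^*$ spaces, which have no rotational Killing field, the order two cannot be lowered. Without completeness the least order can be any positive integer, or the symmetry may not exist at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector field $X$ on a hyperk\"ahler manifold $M$ is \emph{rotational} if it fixes one K\"ahler form and turns the other two into each other:
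\[
\mathcal{L}_X\omega_1=\omega_2\qquad \mathcal{L}_X\omega_2=-\omega_1\qquad \mathcal{L}_X\omega_3=0 .
\]
Haydys \cite{Hay} attached to such a symmetry a hyperholomorphic line bundle. Hitchin \cite{Hit} showed that its pullback to the twistor space $\cZ$ has a meromorphic connection with simple poles on the fibers over $\zeta=0$ and $\infty$, whose curvature restricts on the other fibers to the symplectic form
\[
\omega(\zeta)=\frac{\omega_+}{\zeta}+\omega_0+\zeta\omega_-,
\qquad \omega_\pm=\pm\tfrac12(\omega_1\pm i\omega_2),\quad \omega_0=\omega_3 .
\]
Similar bundles were later found in the absence of a circle action, by Neitzke \cite{Nei} for the metrics proposed by Gaiotto, Moore and Neitzke \cite{GMN}, and by Korman \cite{Kor} for certain hyperk\"ahler quotients. Iona\c{s} \cite{Ion} accounted for Neitzke's bundle by letting the vector field depend on the twistor parameter. A \emph{twisted rotational action of order at most $j$} is a solution of
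\begin{equation}\label{action}
\mathcal{L}_{X(\zeta)}\omega(\zeta)=i\zdz\,\omega(\zeta),\qquad
X(\zeta)=\sum_{|n|<j}X_n\zeta^{-n},\qquad \bar X_n=(-1)^nX_{-n}.
\end{equation}
For $j=1$ this is a rotational vector field. The main theorem of \cite{Ion} (Theorem~33 there) states that if $M$ has such an action, $H^1(M,\R)=0$, and $[\omega_0/2\pi]$ is integral, then there is a hyperholomorphic line bundle whose pullback to $\cZ$ has a connection with poles of order $j$ and curvature
\begin{equation}\label{FX}
\cF_X=\omega(\zeta)+i\,\iota_{X(\zeta)}\omega(\zeta)\wedge\frac{d\zeta}{\zeta}.
\end{equation}
It is also shown there that the action forces $\omega_1$ and $\omega_2$ to be exact (Corollary~28).

This leaves three questions. Are the hypotheses needed? Does every connection of this kind come from a symmetry? And which manifolds have the symmetry in the first place? We answer the first two in all dimensions, and the third for gravitational instantons.
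\begin{itemize}
\item[1.] On an arbitrary hyperk\"ahler manifold, $\cF_X$ is a curvature form if and only if $[\omega_0/2\pi]$ is integral and the periods of the action satisfy an explicit linear condition. Conversely, a meromorphic connection with fiberwise curvature $\omega(\zeta)$ and poles of order at most $j$, on any line bundle over $\cZ$, yields such an action of order at most $j$ (Theorem~\ref{main}).
\item[2.] Let $M$ be complete and four-dimensional, with $\int_M|\mathrm{Rm}|^2<\infty$. Then the line bundle and its meromorphic connection exist \emph{if and only if $\omega_1,\omega_2$ are exact and $[\omega_0/2\pi]$ is integral}. No symmetry is assumed, and the poles can always be taken of order at most two (Theorem~\ref{instantons}).
\end{itemize}
In particular there are complete manifolds on which the connection exists with double poles and not with simple ones. The examples in \cite{Ion} without a rotational Killing field are either semi-flat or rest on the construction of \cite{GMN}, where completeness is an expectation. We do not know whether the second result has an analogue for complete manifolds of higher dimension.

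The paper proceeds as follows. In \textbf{section~\ref{sec:act}} we restate \eqref{action} in terms of 1-forms, which lets us dispense with moment maps. In \textbf{section~\ref{sec:mero}} we prove the first result by comparing a meromorphic connection with the Atiyah--Ward connection. For circle actions this comparison is due to Hitchin \cite{Hit}, and it was developed by Beck, Biswas, Heller and R\"oser \cite{BBHR}.

In \textbf{section~\ref{sec:ell}} we construct actions of order two on elliptically fibered manifolds. Two $\db$-problems produce a solution with a complex moment map, and a Liouville theorem shows that the moment map can be taken real. That the order should be two was predicted by \cite{GMN,Nei,Ion}. For the relation of these spaces to Hitchin systems and isomonodromy see \cite{FMSW,Cao}; we use neither this relation nor the integral equation of \cite{GMN}. In \textbf{section~\ref{sec:inst}} we combine the construction with the classification of gravitational instantons. The examples of \textbf{section~\ref{sec:ex}} show that the period condition, the order two and completeness are all essential.

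\section{Twisted rotational actions}\label{sec:act}

\subsection{Chains}

We keep the conventions of \cite{Ion}. The manifold $M$ is connected, and until the end of section~\ref{sec:mero} its metric may be indefinite. We have $\omega_k(X,Y)=g(X,I_kY)$, endomorphisms act on 1-forms from the right, and $I_\pm$, $I_0$, $I(\zeta)$ are defined in the same way as $\omega_\pm$, $\omega_0$, $\omega(\zeta)$. Types refer to $I_0$ unless stated otherwise. The operator $I_-$ kills $(0,1)$-forms and maps $(1,0)$-forms isomorphically onto $(0,1)$-forms. Its inverse is $I_+$, which kills $(1,0)$-forms.

The twistor space is $\cZ=M\times\mathbb{CP}^1$, with projection $p$ to $M$. Its fiber over $\zeta$ is $M$ with a complex structure $I_\zeta$ for which $\omega(\zeta)$ has type $(2,0)$. For $\zeta\in\C^\times$ the $(1,0)$-forms of $I_\zeta$ are both the kernel and the image of $I(\zeta)$. Together with $d\zeta$ they span the $(1,0)$-forms of $\cZ$. We write $d$ for the exterior derivative along $M$, and $D=D_0+D_\infty$ for the sum of the fibers over $0$ and $\infty$.

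Let $\beta=\sum\beta_n\zeta^{-n}$ be a Laurent polynomial with coefficients in differential forms on $M$. It has \emph{degree at most $j$} if $\beta_n=0$ for $|n|>j$. It is \emph{real} if $\bar\beta_n=(-1)^n\beta_{-n}$, and real parts are taken in this sense. The operators $d$ and $i\zdz$ commute with taking real parts. A Laurent polynomial of 1-forms is a \emph{chain} if $\beta(\zeta)I(\zeta)=0$. Separating types, this means that for all $n$
\begin{equation}\label{chain}
\beta_{n+1}I_-=i\beta_n^{0,1},\qquad\text{or equivalently}\qquad \beta_nI_+=-i\beta_{n+1}^{1,0}.
\end{equation}
Conjugation exchanges the conditions with indices $n$ and $-n-1$. Hence the real part of a chain is a chain, and a real polynomial is a chain as soon as \eqref{chain} holds for $n\ge0$.

\subsection{The 1-form of an action}

Two solutions of \eqref{action} are \emph{equivalent} if they have the same 1-form $\alpha=\iota_{X(\zeta)}\omega(\zeta)$. The normal form in the next proof is the canonical presentation of \cite{Ion}.

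\begin{lemma}\label{forms}
Equivalence classes of twisted rotational actions of order at most $j$ correspond bijectively to real chains $\alpha$ of degree at most $j$ with $d\alpha=i\zdz\omega$.
\end{lemma}

\begin{proof}
We have $\alpha=X^\flat I(\zeta)$, where $X^\flat=g(X,\cdot)$. So an action gives a real chain, and \eqref{action} reads $d\alpha=i\zdz\omega$. Conversely, given $\alpha$, put $X_0^\flat=-\alpha_0I_0$, and for $n>0$ put $X_n^\flat=i\alpha_n^{0,1}$ and $X_{-n}=(-1)^n\bar X_n$. By \eqref{chain}, $X_n=0$ for $n\geq j$. The coefficient of $\zeta^{-n}$ in $X^\flat I(\zeta)$ is $X_{n-1}^\flat I_++X_n^\flat I_0+X_{n+1}^\flat I_-$. This equals $\alpha_0$ for $n=0$, and $i\alpha_{n-1}I_++\alpha_n^{0,1}=\alpha_n$ for $n>0$. Negative indices follow by reality.
\end{proof}

Thus $d\alpha_1=-i\omega_+$, and $\alpha_n$ is closed for $n\ne\pm1$. We call the classes
\[
c_n=[\alpha_n]\in H^1(M,\C),\qquad n=0,2,3,\dots
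\]
the \emph{periods} of the action, and we call the action \emph{Hamiltonian} if they all vanish. In that case $\alpha_0=d\mu$ and $\alpha_n=d\varphi_n$ for $n\geq2$, and \eqref{chain} with $n=0,1$ says precisely that $\alpha_1=i(d\mu I_+-d\varphi_2I_-)$. This gives the following reformulation.

\begin{lemma}\label{ham}
A Hamiltonian action of order at most $j$ exists if and only if there are a real function $\mu$ and complex functions $\varphi_2,\dots,\varphi_{j+1}$, with $\varphi_{j+1}=0$, such that
\begin{equation}\label{hameq}
d(d\varphi_2I_--d\mu I_+)=\omega_+,\qquad d\varphi_{n+1}I_-=i\db\varphi_n\quad(2\le n\le j).
\end{equation}
\end{lemma}

\subsection{Potentials}

A chain $\theta$ is a \emph{potential} if the 2-form
\[
\sigma=\omega(\zeta)-d\theta(\zeta)
\]
is independent of $\zeta$. Then $\sigma=\omega_0-d\theta_0$ is closed and cohomologous to $\omega_0$, and it has no $(0,2)$ part for any $I_\zeta$ with $\zeta\in\C^\times$. If $\theta$ is real, $\sigma$ is therefore of type $(1,1)$ for every $I_\zeta$.

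\begin{lemma}\label{canon}
For any action, the coefficients $\vartheta_0=-\alpha_0I_0$ and $\vartheta_n=i\operatorname{sgn}(n)\alpha_n$ $(n\ne0)$ define a real potential $\vartheta$, and
\begin{equation}\label{defect}
\alpha-i\zdz\vartheta=\sum_n(1-|n|)\,\alpha_n\zeta^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Reality is clear. We have $\vartheta_n^{0,1}=i\alpha_n^{0,1}$ for all $n\geq 0$, so \eqref{chain} holds for $n\ge0$. Also $d\vartheta_{\pm1}=\omega_\pm$, and $d\vartheta_n=0$ for $|n|\geq2$. Finally, the $n$-th coefficient of $i\zdz\vartheta$ is $|n|\alpha_n$.
\end{proof}

The resulting form $\sigma_0=\omega_0+d(\alpha_0I_0)$ is the one found in \cite{Ion}. So the hyperholomorphic line bundle exists whenever $[\omega_0/2\pi]$ is integral, whatever $H^1(M,\R)$ may be. Only the meromorphic connection can be obstructed.

\section{Meromorphic connections}\label{sec:mero}

\subsection{Comparison with the Atiyah--Ward connection}

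We write connections locally as $d_\cZ-i\cA$, with curvature $\cF=d_\cZ\cA$. A meromorphic connection has \emph{poles of order at most $j$} if, in holomorphic trivializations, $\cA$ is a section of $\Omega^1_\cZ(\log D)(jD)$. This is the pole structure that occurs in \cite{Ion}. We call the connection \emph{prequantum} if its poles lie in $D$ and $\cF$ restricts to $\omega(\zeta)$ on each fiber over $\C^\times$. Throughout, $j\geq1$.

\begin{proposition}\label{dictionary}
Consider triples $(\theta,\nu,\alpha)$ of Laurent polynomials of degree at most $j$, in which $\theta$ is a potential, $\nu$ is function-valued, $\alpha$ is a chain, and
\begin{equation}\label{triple}
\alpha=d\nu+i\zdz\theta .
\end{equation}
\begin{itemize}
\item[1.] Suppose a holomorphic line bundle on $\cZ$ has a prequantum connection with poles of order at most $j$. Then $[\omega_0/2\pi]$ is integral, and the curvature is $\omega(\zeta)+i\alpha\wedge d\zeta/\zeta$ for some triple.
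\item[2.] Suppose $[\omega_0/2\pi]$ is integral. Then for every real triple there is a Hermitian hyperholomorphic line bundle on $M$, of curvature $\omega_0-d\theta_0$, whose pullback has a connection with poles of order at most $j$ and curvature $\omega(\zeta)+i\alpha\wedge d\zeta/\zeta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(L,\nabla^L)$ be a line bundle with connection on $M$, of curvature $\sigma$, such that $(p^*\nabla^L)^{0,1}$ is a holomorphic structure on $p^*L$. Off $D$, the smooth connections compatible with this structure are
\begin{equation}\label{compare}
\nabla=p^*\nabla^L-i\Big(\theta+i\nu\frac{d\zeta}{\zeta}\Big),
\end{equation}
where $\nu$ is a function and $\theta$ is a family of 1-forms on $M$ of type $(1,0)$ for $I_\zeta$. The curvature of $\nabla$ is
\begin{equation}\label{curv}
\cF=\sigma+d\theta+i(d\nu+i\zdz\theta)\wedge\frac{d\zeta}{\zeta}
+d\bar\zeta\wedge\Big(\partial_{\bar\zeta}\theta+i\partial_{\bar\zeta}\nu\,\frac{d\zeta}{\zeta}\Big),
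\end{equation}
and $\nabla$ is holomorphic off $D$ exactly when $\cF$ has type $(2,0)$. Suppose that it is. In holomorphic trivializations the connection form of $p^*\nabla^L$ is smooth across $D$. So by Riemann's extension theorem, the pole along $D_0$ has order at most $j$ exactly when $\zeta^j\theta$ and $\zeta^j\nu$ are locally bounded there. The same holds along $D_\infty$ with $\zeta^{-j}$.

For part 1, tensor with a power of $\cO(D_0)$, carrying its canonical logarithmic connection, so that the bundle becomes trivial on the twistor lines. This affects neither the curvature off $D$ nor the bound on the poles. By the Atiyah--Ward correspondence \cite[Theorem 5.12]{KV}, which uses only the hypercomplex structure, the bundle is now $p^*L$ for some $(L,\nabla^L)$ as above, with $\nabla^L$ not necessarily unitary. The last term of \eqref{curv} must vanish. So $\theta$ and $\nu$ are holomorphic in $\zeta$, and by the growth bounds they are Laurent polynomials of degree at most $j$. Restriction to the fibers gives $\omega(\zeta)=\sigma+d\theta$. Hence $\theta$ is a potential and $[\omega_0]=[\sigma]$ is $2\pi$ times an integral class. The form \eqref{triple} is a chain because $\cF$ has type $(2,0)$.

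For part 2, the real form $\sigma=\omega_0-d\theta_0$ is the curvature of a unitary connection $\nabla^L$. It has type $(1,1)$ for every $I_\zeta$, so $p^*L$ is holomorphic. Define $\nabla$ by \eqref{compare}. By \eqref{curv} its curvature is $\omega(\zeta)+i\alpha\wedge d\zeta/\zeta$, which has type $(2,0)$.
\end{proof}

\subsection{The existence criterion}

Let $\mathcal{P}_j\subset H^1(M,\C)^j$ be the linear space of all vectors $([\xi_1],\dots,[\xi_j])$, where the $\xi_n$ are closed 1-forms such that
\begin{equation}\label{Pj}
\xi_{n+1}I_-=i\xi_n^{0,1}\quad(1\le n\le j),\qquad \xi_{j+1}=0 .
\end{equation}
This space does not depend on any action.

\begin{definition}
An action of order at most $j$ is \emph{$j$-admissible} if
\[
c_0=0\qquad\text{and}\qquad\Big(0,\ \tfrac12c_2,\ \tfrac23c_3,\ \dots,\ \tfrac{j-1}{j}c_j\Big)\in\mathcal{P}_j .
\]
\end{definition}

Hamiltonian actions are admissible. For $j=1$ admissibility just says that $X$ has a moment map for $\omega_0$.

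\begin{theorem}\label{main}
Let $M$ be any connected hyperk\"ahler manifold and let $j\geq1$.
\begin{itemize}
\item[1.] Let $X$ be a twisted rotational action of order at most $j$. The form $\cF_X$ is the curvature of a connection with poles of order at most $j$ on a holomorphic line bundle over $\cZ$ if and only if $[\omega_0/2\pi]$ is integral and $X$ is $j$-admissible. The bundle can then be taken to be the pullback of a Hermitian hyperholomorphic line bundle.
\item[2.] Some holomorphic line bundle over $\cZ$ has a prequantum connection with poles of order at most $j$ if and only if $[\omega_0/2\pi]$ is integral and $M$ has a $j$-admissible twisted rotational action of order at most $j$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $\cF_X$ is such a curvature. Proposition~\ref{dictionary} gives integrality and a triple $(\theta,\nu,\alpha)$ in which $\alpha$ is the 1-form of $X$. The chain $\xi=\theta-\vartheta$ has degree at most $j$, and $\xi_n$ is closed for $n\neq0$. By \eqref{defect} and \eqref{triple},
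\begin{equation}\label{coeff}
(1-|n|)\alpha_n+in\xi_n=d\nu_n .
\end{equation}
Hence $c_0=0$, $[\xi_1]=0$, and $[i\xi_n]=\frac{n-1}{n}c_n$ for $n\geq2$. So $X$ is $j$-admissible.

Conversely, let $X$ be $j$-admissible, and choose closed forms $\xi_1,\dots,\xi_j$ which satisfy \eqref{Pj} and have these classes. Let $\xi_0$ be the real form with $\xi_0^{0,1}=-i\xi_1I_-$, and put $\xi_{-n}=(-1)^n\bar\xi_n$. Then $\xi$ is a real chain, and $\theta=\vartheta+\xi$ is a real potential. The left side of \eqref{coeff} is exact for $n\geq0$, hence for all $n$ by reality. So \eqref{triple} has a real solution $\nu$ of degree at most $j$, and part 2 of Proposition~\ref{dictionary} applies. This proves part 1 and the ``if'' statement of part 2.

Finally, a prequantum connection gives integrality and a triple. The real part of this triple is again a triple, which we denote by $(\theta,\nu,\alpha)$. Since $d\alpha=i\zdz\,d\theta=i\zdz\omega$, Lemma~\ref{forms} shows that $\alpha$ comes from an action $X$ of order at most $j$. By Proposition~\ref{dictionary}, $\cF_X$ is a curvature form, so $X$ is $j$-admissible by part 1.
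\end{proof}

\begin{corollary}\label{converse}
Let $H^1(M,\R)=0$. A prequantum connection exists if and only if $[\omega_0/2\pi]$ is integral and $M$ has a twisted rotational action. The least order of its poles then equals the least order of such an action.
\end{corollary}

\section{Elliptic fibrations}\label{sec:ell}

From now on $M$ is four-dimensional and $g$ is positive definite. We will use two pointwise identities. Let $\Delta=\operatorname{tr}\nabla^2$, and let the superscript $+$ denote the component of a 2-form in the span of $\omega_1,\omega_2,\omega_3$. Then
\begin{equation}\label{laplace}
[d(dfI_k)]^+=\tfrac12(\Delta f)\,\omega_k .
\end{equation}
Indeed, the component along $\omega_l$ is proportional to $\operatorname{tr}(\nabla^2f\,I_kI_l)$, which vanishes for $l\neq k$, and the constant is read off from $f=|x|^2$ in flat space. Next, for a $(1,0)$-form $\beta$,
\begin{equation}\label{primitive}
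\db\beta\wedge\omega_0=0\quad\Longrightarrow\quad\db(\beta I_-)=0 .
\end{equation}
Indeed, $I_-$ is parallel, so $\db(\beta I_-)$ is the image of $\db\beta$ under an $SU(2)$-equivariant map $\Lambda^{1,1}\to\Lambda^{0,2}$. The target is a trivial representation, while the primitive forms are a non-trivial irreducible one.

\subsection{The fibers}

Let $u$ be a proper $I_0$-holomorphic map from $M$ onto a domain in $\C$, with connected fibers. The equation $\iota_Y\omega_+=du$ defines a holomorphic vector field $Y$ tangent to the fibers, and
\[
du\,I_-=Y^\flat,\qquad (du\,I_-)(\bar Y)=|Y|^2=|du|^2 .
\]
A regular fiber $F$ is an elliptic curve with a flat coordinate $w$ such that $Y=\partial_w$, and along it $\omega_+=dw\wedge du$. It carries the flat measure $\dm=i\,dw\wedge d\bar w$ and the Riemannian measure $dA=|Y|^2\dm$. The area $A=\int_FdA=|\int_F\omega_0|$ is the same for all regular fibers. A $(0,1)$-form $\gamma$ on $F$ is $\db$-exact if and only if $\int_F\gamma(\bar Y)\,\dm=0$.

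\begin{lemma}\label{rigid}
Let $\xi$ be a holomorphic 1-form and $\xi'$ a 1-form with $\xi I_-=i\xi'^{\,0,1}$. If both are exact on every regular fiber, then $\xi=0$.
\end{lemma}

\begin{proof}
An exact holomorphic form on $F$ vanishes. So along $F$ we have $\xi=q\,du$ with $q$ holomorphic, hence constant. Then $qA=i\int_F\xi'(\bar Y)\,\dm=0$.
\end{proof}

For the rest of this section the base of the fibration is all of $\C$.

\begin{lemma}\label{dbar}
Every $\db$-closed $(0,1)$-form $\gamma$ on $M$ can be written as $d\varphi I_-+\db f$, where $\varphi=\Phi(u)$ with $\Phi$ entire and $f$ is a smooth function.
\end{lemma}

\begin{proof}
The direct image $u_*(\gamma\wedge\omega_+)$ is a $\db$-closed current of type $(1,0)$ on $\C$, so it is a holomorphic 1-form. Over the regular values $t$ it is a constant multiple of $q(t)\,dt$, where $q(t)=\int_{u^{-1}(t)}\gamma(\bar Y)\,\dm$. Hence $q$ extends to an entire function. Choose $\Phi$ with $\Phi'=q/A$. Then $\gamma-d\varphi I_-$ is $\db$-closed by \eqref{primitive}, and it is $\db$-exact on every regular fiber.

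The sheaf $R^1u_*\cO$ is locally free \cite[III.11]{BHPV}, and its fiber at a regular value is $H^1(F,\cO)$. So the section of this sheaf defined by $\gamma-d\varphi I_-$ vanishes identically. As $\C$ is Stein, the Leray sequence gives $H^1(M,\cO)=H^0(\C,R^1u_*\cO)$, and the lemma follows.
\end{proof}

\subsection{A complex moment map}

We can now solve \eqref{hameq} with $j=2$, except for the reality of $\mu$.

\begin{proposition}\label{complexmu}
Let $\omega_+=d\lambda_0$. There are an entire function $\Phi$ and complex functions $f,\mu$ such that, with $\varphi=\Phi(u)$,
\begin{equation}\label{lambda}
\lambda_0-df=d\varphi I_--d\mu I_+ .
\end{equation}
The function $h=\Im\mu$ is harmonic, and we can arrange that $\int_Fh\,dA=0$ for every regular fiber $F$.
\end{proposition}

\begin{proof}
Since $\omega_+$ has type $(2,0)$, the form $\lambda_0^{0,1}$ is $\db$-closed. By Lemma~\ref{dbar} it equals $d\varphi I_-+\db f_0$. Put $\beta_0=(\lambda_0-df_0)^{1,0}$. The $(1,1)$ part of $d\lambda_0=\omega_+$ reads $\db\beta_0=-\partial(d\varphi I_-)$, and this form is primitive by \eqref{laplace}. By \eqref{primitive} and Lemma~\ref{dbar}, $\beta_0I_-=df_1I_--\db\mu$ with $f_1$ holomorphic. Applying $I_+$ gives $\beta_0=df_1-d\mu I_+$. This is \eqref{lambda} with $f=f_0+f_1$.

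Applying $d$ to \eqref{lambda} and using \eqref{laplace}, we get $\Delta\mu=-2$. So $h$ is harmonic, that is, $\partial\db h\wedge\omega_0=0$. The distribution $u_*(h\omega_0)$ is therefore a harmonic function on $\C$. Over the regular values it is a constant multiple of the mean of $h$ on the fiber. This mean is thus $\Im G$ for an entire function $G$. Replace $\mu$ by $\mu-G(u)$, which does not change $d\mu I_+$.
\end{proof}

\subsection{Reality of the moment map}

Let $r$ be the distance from a base point, and let $\operatorname{inj}$ be the injectivity radius.

\begin{theorem}\label{elliptic}
Let $M$ be a complete hyperk\"ahler four-manifold, and let $u:M\to\C$ be proper and $I_0$-holomorphic with connected fibers. Suppose $\omega_+=d\lambda_0$, and suppose that for some $N$, outside a compact set,
\begin{itemize}
\item[(a)] the curvature is bounded, and $r\cdot\operatorname{inj}\to\infty$ at infinity;
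\item[(b)] $r^{-N}\le|du|\le r^N$;
\item[(c)] $|\lambda_0|\le r^N$.
\end{itemize}
Then $M$ has a Hamiltonian twisted rotational action of order at most two. If $H^1(M,\R)=0$, every twisted rotational action on $M$ is equivalent to it.
\end{theorem}

\begin{proof}
Take $\varphi,f,\mu,h$ from Proposition~\ref{complexmu}. By Lemma~\ref{ham}, existence will follow if $h=0$. Let $x$ be a point with $R=r(x)$ large, and let $F$ be the fiber through $x$. Since $u$ is proper, $F$ avoids any given compact set once $R$ is large enough. In particular it is regular. Call a quantity \emph{moderate} if it is bounded by a fixed power of $R$, uniformly in $x$.

\smallskip
\emph{Step 1: the intrinsic diameter of $F$ is $o(R)$.}
By (a) we can choose $\rho=\rho(R)$, smaller than a constant determined by the curvature bound, such that $\operatorname{inj}\geq\rho$ on $B(x,R/2)$ and $R\rho\to\infty$. The surface $F$ is minimal. By the monotonicity formula, its intrinsic balls of radius $\rho$ centered in $B(x,R/2)$ have area at least $c\rho^2$. A minimizing geodesic of $F$ that starts at $x$ and has length $\ell\le R/2$ passes through the centers of at least $\ell/2\rho$ disjoint such balls. Hence $\ell\le 2A/c\rho=o(R)$, which proves the claim.

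\smallskip
\emph{Step 2: estimates on $F$.}
Let $\|\cdot\|$ be the norm of $L^2(F,\dm)$. By (b), $|Y|$ and $|Y|^{-1}$ are moderate on $F$. Hence so are the area and the diameter of the flat torus $(F,|dw|^2)$. For functions $v$ on $F$ we have
\begin{equation}\label{poincare}
\|Yv\|=\|\bar Yv\|,\qquad\text{and}\qquad
\|v\|\le P\|\bar Yv\|\quad\text{if }\int_Fv\,dA=0,
\end{equation}
with $P$ moderate. The equality follows from Fourier series. For the inequality, let $v_0$ be the mean of $v$ with respect to $\dm$. The first eigenvalue of a flat torus is at least a constant times its inverse squared diameter, and this bounds $\|v-v_0\|$. Then use $\int|v|^2dA\le\int|v-v_0|^2dA$.

We also note that if a holomorphic 1-form on $M$ has polynomial growth, then so does its covariant derivative. This follows from interior elliptic estimates, applied after pulling back by the exponential map to balls of a fixed radius. It applies in particular to $du$, so $|\nabla Y|$ is moderate.

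\smallskip
\emph{Step 3: $h$ has polynomial growth.}
Evaluating \eqref{lambda} on $\bar Y$ gives
\[
\lambda_0(\bar Y)-\bar Yf=\Phi'(u)|Y|^2 .
\]
Integration over $F$ shows that $A\Phi'(u)=\int_F\lambda_0(\bar Y)\,\dm$ is moderate. So $d\varphi$ and $\nabla d\varphi$ have polynomial growth. The same equation now shows that $\|\bar Yf\|$ is moderate, and hence so is $\|Yf\|$. Put
\[
\beta=(\lambda_0-df)^{1,0}=-d\mu I_+ .
\]
We have just bounded $\beta(Y)=\lambda_0(Y)-Yf$ in $L^2(F)$. Moreover $\db\beta=-\partial(d\varphi I_-)$ is moderate.

To bound the other component of $\beta$, let $W=|Y|^{-2}I_-\bar Y$ and $b=\beta(W)$. The field $W$ has type $(1,0)$ and satisfies $du(W)=1$. Both $|W|$ and $|\nabla W|$ are moderate. As $du$ is holomorphic, $du(\nabla_{\bar Y}W)=0$, so $\nabla_{\bar Y}W=\kappa Y$ with $\kappa$ moderate. Therefore
\[
\bar Yb=\db\beta(\bar Y,W)+\kappa\,\beta(Y)
\]
has moderate norm. On the other hand, $\beta I_-=-\db\mu$ gives
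\[
\bar Y\mu=-|Y|^2b .
\]
Integrating this against $\dm$ shows that $\int_Fb\,dA=0$. By \eqref{poincare}, $\|b\|$ is moderate, and hence so is $\|\bar Y\mu\|$. Using \eqref{poincare} again, $\|h\|\le P\|\bar Yh\|\le P\|\bar Y\mu\|$ is moderate.

The volume form of $M$ is a constant multiple of $\omega_+\wedge\bar\omega_+$, hence of $\dm\wedge i\,du\wedge d\bar u$. By (b), the set $u(B(x,1))$ has moderate area. So $\int_{B(x,1)}h^2$ is moderate. Since $M$ is Ricci-flat, Bishop--Gromov comparison gives $\operatorname{vol}B(x,1)\geq cR^{-4}$. The mean value inequality for the subharmonic function $h^2$ \cite{LS} then shows that $|h(x)|$ is moderate.

\smallskip
\emph{Step 4: $h=0$.}
Let $S(R)$ be the maximum of $|h|$ on $\{r\le R\}$. It is attained at a point $x$ with $r(x)=R$. The function $h$ has mean zero on the fiber through $x$, so by Step 1 it vanishes at a point within distance $o(R)$ of $x$. The Cheng--Yau estimate \cite{CY} gives $|\nabla h|\le CS(2R)/R$ on $\{r\le 3R/2\}$. Hence, for any $\varepsilon>0$,
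\[
S(R)\le\varepsilon\,S(2R)\qquad\text{for all large }R .
\]
By Step 3, $S(R)\le R^K$ for some $K$ and all large $R$. Take $\varepsilon<2^{-K}$ and iterate. We get $S(R)\le(2^K\varepsilon)^nR^K\to0$, so $h=0$.

\smallskip
Finally, let $H^1(M,\R)=0$. The difference of the 1-forms of two actions is a chain $\xi$ of closed, hence exact, forms. If $\xi\ne0$, let $k$ be the largest index with $\xi_k\neq0$. By \eqref{chain}, $\xi_k$ is holomorphic. Lemma~\ref{rigid} with $\xi'=\xi_{k-1}$ gives $\xi_k=0$, a contradiction.
\end{proof}

\section{Gravitational instantons}\label{sec:inst}

\subsection{The classification}

A \emph{gravitational instanton} is a complete non-compact hyperk\"ahler four-manifold with $\int|\mathrm{Rm}|^2<\infty$. We use the following known results.

\smallskip
(G1) A non-flat gravitational instanton is of type ALE, ALF, ALG, $\mathrm{ALG}^*$, ALH or $\mathrm{ALH}^*$. This means that it has one end, on which the metric and a suitably rotated triple of K\"ahler forms agree with those of a standard model, up to errors whose $k$-th derivatives are $O(r^{-k-\epsilon})$. See Sun and Zhang \cite[Theorem~1.2 and \S6]{SZ}, and also \cite{CC1,CV}. The last four models are as follows.
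\begin{itemize}
\item ALG: a flat $T^2$-bundle over the end of a cone of angle $2\pi\beta$. It has a holomorphic function $u_0=z^{1/\beta}$, where $z$ is the flat coordinate of the cone.
\item $\mathrm{ALG}^*$: a $\mathbb{Z}_2$-quotient of the Gibbons--Hawking space over $\{|z|>R\}\times S^1$ with potential $a+b\log|z|$, $b>0$. It has the holomorphic function $u_0=z^2$.
\item ALH: the flat product $\R_+\times T^3$.
\item $\mathrm{ALH}^*$: the Gibbons--Hawking space over $T^2\times\R_+$ with linear potential.
\end{itemize}

(G2) Non-flat ALE and ALF spaces have finite fundamental group. They are determined, up to an isometry preserving the three K\"ahler forms, by the classes of these forms and, in the ALF case, by the length of the circle at infinity. See Kronheimer \cite{Kro} and Chen and Chen \cite[Corollary~1.4]{CC2}.

\smallskip
(G3) An ALG or $\mathrm{ALG}^*$ space has, for one of its complex structures, a proper holomorphic function $u$ with $u/u_0\to1$ at infinity, which is an elliptic fibration with connected fibers. In the $\mathrm{ALG}^*$ case it compactifies by adding a fiber of Kodaira type $\mathrm{I}_\nu^*$ with $1\le\nu\le4$. See Chen and Chen \cite[Theorem~4.14]{CC1}, and Chen and Viaclovsky \cite[Theorem~A and the proof of Proposition~3.1]{CV}.

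\subsection{Exactness is the only obstruction}

\begin{theorem}\label{instantons}
Let $M$ be a complete hyperk\"ahler four-manifold with $\int_M|\mathrm{Rm}|^2<\infty$. The following are equivalent:
\begin{itemize}
\item[1.] $\omega_1$ and $\omega_2$ are exact;
\item[2.] $M$ has a twisted rotational action;
\item[3.] $M$ has a Hamiltonian twisted rotational action of order at most two.
\end{itemize}
A holomorphic line bundle over $\cZ$ with a prequantum connection exists if and only if these conditions hold and $[\omega_0/2\pi]$ is integral. It can then be chosen as the pullback of a Hermitian hyperholomorphic line bundle, with poles of order at most two and curvature \eqref{FX}. If $M$ is of type $\mathrm{ALG}^*$, poles of order one are impossible.
\end{theorem}

\begin{proof}
Clearly $3\Rightarrow2$, and $2\Rightarrow1$ because $d\alpha_1=-i\omega_+$. Assume 1. Then $M$ is non-compact, since $\omega_1^2$ is a volume form. Also, the period vector $\int_\Sigma(\omega_1,\omega_2,\omega_3)$ of every 2-cycle $\Sigma$ lies on the third axis. We prove 3 case by case.

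\emph{Flat spaces.} An affine map of $\C^2$ with non-trivial linear part in $SU(2)$ has a fixed point. So $M=\C^2/\Lambda$ for a group of translations $\Lambda$. Since $\omega_+$ vanishes on $\Lambda$, this group lies in a complex line, and $M=\C\times(\C/\Lambda)$. Rotation of the first factor is a Hamiltonian action of order one.

\emph{ALE and ALF.} Let $G$ be the group of isometries that fix $\omega_0$ and multiply $\omega_+$ by a constant phase. It is closed in the isometry group, so it is a Lie group with countably many components. The triple $(\omega_0,e^{i\gamma}\omega_+)$ has the same metric and the same classes as $(\omega_0,\omega_+)$. By (G2), the phase homomorphism $G\to U(1)$ is therefore onto, and so its differential is non-zero. This gives a rotational vector field, which is Hamiltonian since $H^1(M,\R)=0$.

\emph{ALH and $\mathrm{ALH}^*$.} In the first model take the linear 2-tori in $T^3$. In the second take the circle bundles over the closed geodesics of $T^2$. In both cases the period vectors span at least a plane, and the areas stay constant as the tori are moved to infinity. By (G1) the periods in $M$ are those of the model, up to a rotation. This contradicts condition 1, so these cases do not occur.

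\emph{ALG and $\mathrm{ALG}^*$.} A fiber of the map $u$ in (G3) has a non-zero period vector, directed along the complex structure for which $u$ is holomorphic. That structure is therefore $\pm I_0$. After conjugating $u$ if necessary, we may assume it is $I_0$. We check the hypotheses of Theorem~\ref{elliptic}.

By (G1) the curvature is $O(r^{-2})$ and $\operatorname{inj}\geq c(\log r)^{-1/2}$, which gives (a).

In both models $|du_0|$ is comparable to $|u_0|/r$, and by (G1) we have $\Delta u_0=O(r^{-2-\epsilon}|u_0|)$. Apply interior estimates to $u-u_0=o(|u_0|)$, pulled back by the exponential map to balls of radius $cr$. They give $|du-du_0|=o(|u_0|/r)$, and (b) follows.

For (c), write the end as $[s_0,\infty)\times\Sigma^3$, where $s$ is the radial coordinate of the model. The metric $g$ is comparable to a product metric up to powers of $s$. Let $\lambda'$ be any primitive of $\omega_+$. On the end, the homotopy formula gives
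\[
\lambda'-d\int_{s_0}^s\iota_{\partial_s}\lambda'\,ds
=\operatorname{pr}_\Sigma^*\big(\lambda'|_{\{s_0\}\times\Sigma}\big)+\int_{s_0}^s\iota_{\partial_s}\omega_+\,ds ,
\]
and the right side has polynomial growth. Cutting off the function on the left near $s_0$ yields a global primitive $\lambda_0$ satisfying (c). Theorem~\ref{elliptic} now gives 3.

The statement about connections follows from Theorem~\ref{main}. By the same theorem, a prequantum connection with poles of order one would give a rotational vector field $X$. Suppose this happens on an $\mathrm{ALG}^*$ space. The field $X$ is Killing, hence complete, and its flow preserves $I_0$. It maps compact curves to compact curves, so it descends to the base $\C$.

If the induced flow is non-trivial, the $j$-invariant of the fibers is constant along an arc, and hence everywhere. This is impossible, because the $j$-invariant has a pole at a fiber of type $\mathrm{I}^*_\nu$ with $\nu\geq1$. If the induced flow is trivial, $X$ acts on each regular fiber by translations. It then preserves $\omega_+=dw\wedge du$, which contradicts $\mathcal{L}_X\omega_+=-i\omega_+$.
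\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A complete metric with double poles}

Let $S$ be a rational elliptic surface with a fiber $E$ of type $\mathrm{I}_4^*$ \cite{MP}. Then $M=S\setminus E$ carries $\mathrm{ALG}^*$ metrics, by \cite{Hein} and \cite[Theorem~A]{CV}. The curve $E$ is a tree of nine rational curves, whose classes are independent in $H_2(S,\R)\cong\R^{10}$. The homology sequence of $(S,M)$ shows that $H_1(M,\R)=0$, and that $H_2(M,\R)$ is the orthogonal complement of these nine classes. This complement is spanned by the class of a fiber. Hence $\omega_+$ is exact, and $[\omega_0/2\pi]$ is integral after rescaling. By Theorems~\ref{elliptic} and~\ref{instantons}, $M$ has exactly one twisted rotational action up to equivalence. It has order two, and the least order of the poles of a prequantum connection is two.

\subsection{The period condition}

On the flat space $\C\times T^2$, with $T^2$ of area $2\pi$, add a translation of the torus to the rotation of $\C$. The resulting rotational vector field has $c_0\neq0$, so $\cF_X$ is not a curvature form. The hypothesis $H^1(M,\R)=0$ of \cite{Ion} therefore cannot simply be deleted.

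The higher periods behave less simply. On $B=\{|z|>1\}$ let $\tilde z=iz+1/z$, so that $\Im(d\tilde z/dz)>0$. On $\tilde M=B\times\R^2$ consider the semi-flat metric \cite[\S8.2]{Ion} given by
\[
\omega(\zeta)=d\tilde\eta\wedge d\eta,\qquad
\eta=\frac z\zeta+\psi-\bar z\zeta,\qquad
\tilde\eta=\frac{\tilde z}\zeta+\tilde\psi-\bar{\tilde z}\zeta .
\]
The real chain $\alpha=(i\zdz\tilde\eta)\,d\eta-(i\zdz\eta)\,d\tilde\eta$ satisfies $d\alpha=i\zdz\omega$, and
\[
\alpha_2=-2i\,\frac{dz}{z},\qquad
\alpha_1=i(z\,d\tilde\psi-\tilde z\,d\psi),\qquad
\alpha_0=i\,d(\tilde z\bar z-z\bar{\tilde z}).
\]
So $c_0=0$ and $c_2\neq0$. The forms $\xi_2=\frac12\alpha_2$ and $\xi_1=\frac i2d(z\tilde\psi-\tilde z\psi)$ satisfy \eqref{Pj}, because $2\xi_1-\alpha_1$ has type $(1,0)$. Thus the action is $2$-admissible and $\cF_X$ is a curvature form on the twistor space of $\tilde M$, although the action is not Hamiltonian.

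Now divide $\R^2$ by a lattice of covolume $2\pi$. The action descends to $M=B\times T^2$, where $[\omega_0/2\pi]$ is integral, $c_0=0$ and $c_2\ne0$. Suppose it were $j$-admissible for some $j\geq2$. The corresponding forms $\xi_n$ would all be exact on the fibers, and $\xi_2$ would be non-zero. Lemma~\ref{rigid}, applied to the last non-zero $\xi_n$, gives a contradiction. So on $M$ the form $\cF_X$ is not the curvature of a connection with poles of any finite order.

\subsection{Metrics of arbitrary order}

On $\R^3$ put $2z=x_1+ix_2$ and $\psi=x_3$, so that the Laplacian is $\Delta_0=\partial_z\partial_{\bar z}+\partial_\psi^2$. Let $P$ be a real harmonic function, and let $V=1/(2|x|)+P$ on a ball around the origin small enough that $V>0$. The Gibbons--Hawking metric with potential $V$ lives on a four-ball $M_P$, on which $x$ and $|x|$ are smooth. It has a tri-Hamiltonian circle action, with generator $K$ and one fixed point over $x=0$. If $\chi$ is the connection form, then
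\begin{gather*}
\omega_+=(\chi-iVd\psi)\wedge dz,\qquad \omega_0=\chi\wedge d\psi-2iVdz\wedge d\bar z,\\
d\chi=2iV_\psi\,dz\wedge d\bar z-iV_z\,dz\wedge d\psi+iV_{\bar z}\,d\bar z\wedge d\psi .
\end{gather*}
Let $\eta$ be as above, and let $H_{l,m}$ be the coefficient of $\zeta^{-m}$ in $\eta^l$, which is a harmonic polynomial. Write $\partial_\gamma=i(z\partial_z-\bar z\partial_{\bar z})$.

\begin{proposition}\label{orders}
If $M_P$ has a twisted rotational action of order at most $j$, then $\partial_\psi^{\,j-1}\partial_\gamma P=0$. For $P=\Re H_{j-1,1}$ with $j\geq2$, the least order of an action is exactly $j$. For $P=e^{x_1}\cos\psi$ there is no action at all.
\end{proposition}

\begin{proof}
Any action on a ball is Hamiltonian. By averaging over the circle, we may assume that the functions in \eqref{hameq} depend only on $x$. Since $d\eta=\iota_K\omega(\zeta)$ is a chain, \eqref{chain} gives for any such function $f$
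\[
dfI_-=if_z\,d\psi^{0,1}-if_\psi\,d\bar z,\qquad dfI_+=if_{\bar z}\,d\psi^{1,0}-if_\psi\,dz,
\]
where $d\psi^{1,0}=\frac12(d\psi+i\chi/V)$. The second equation of \eqref{hameq} therefore implies $\partial_\psi\varphi_n=\partial_z\varphi_{n+1}$. So $\varphi=\varphi_2$ satisfies $\partial_\psi^{\,j-1}\varphi=0$. The first equation of \eqref{hameq} is $d\lambda=\omega_+$, where
\[
\lambda=\frac{\varphi_z+\mu_{\bar z}}{2V}\,\chi+\frac i2(\varphi_z-\mu_{\bar z})\,d\psi+i\mu_\psi\,dz-i\varphi_\psi\,d\bar z .
\]
It implies $d(\lambda(K))=-dz$. As $K$ vanishes over the origin, $\lambda(K)=-z$, that is,
\begin{equation}\label{GH}
\varphi_z+\mu_{\bar z}=-2zV .
\end{equation}
Differentiate this with respect to $z$ and take imaginary parts. Since $\mu$ is real, $\Im\varphi_{zz}=\partial_\gamma V=\partial_\gamma P$. This proves the first claim, and the third follows from it.

Conversely, when \eqref{GH} holds, substitution gives
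\[
d\lambda-\omega_+=i(\Delta_0\varphi)\,d\bar z\wedge d\psi-i(\Delta_0\mu+2V)\,dz\wedge d\psi .
\]
Let $P=\Re H_{j-1,1}$, and put $\varphi_n=-H_{j+1,n+1}/(j(j+1))$. These functions satisfy the second equation of \eqref{hameq}, because $d(\zeta\eta^{j+1})$ is a chain, and $\varphi_{j+1}=0$. Moreover $\Im\varphi_{zz}=-\Im H_{j-1,1}=\partial_\gamma P$. So the polynomial $q=-2zP-\varphi_z$ has real $z$-derivative, and there is a real polynomial $\mu_1$ with $\partial_{\bar z}\mu_1=q$.

The real function $\Delta_0\mu_1+2P$ is annihilated by $\partial_{\bar z}$, so it depends only on $\psi$. We make it vanish by adding a polynomial in $\psi$ to $\mu_1$. Then $\mu=\mu_1-|x|/2$ satisfies \eqref{GH} and $\Delta_0\mu=-2V$. This gives an action of order at most $j$. None of lower order exists, because $\partial_\psi^{\,j-2}\partial_\gamma P=-(j-1)!\,\Im z\neq0$.
\end{proof}

\begin{remark}
On a ball all the cohomological conditions hold trivially. By Corollary~\ref{converse}, the least order of the poles of a prequantum connection can thus be any integer $j\geq2$, and it is one for $P=0$. There may also be no such connection. So both the existence statement and the bound two in Theorem~\ref{instantons} fail without completeness.
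\end{remark}

\end{document}
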